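\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\A}{{\cal A}}

\parskip \smallskipamount

\title{Asymptotics for the maximal weight of subcritical lattice
animals with heavy-tailed site weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
  The sites of $\Z^d$ carry i.i.d.\ real weights $X_v$ whose greedy
  lattice animal constant is negative.  We study the heavy-tailed case,
  throughout this subcritical phase.  Let $M$ be the maximal weight of
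  an animal containing the origin.  If $H(y)=\EE(X_0-y)_+^d$ is
  long-tailed, then $\PP(M>y)\sim\kappa H(y)$ if and only if $H$ is
  subexponential; here $\kappa$ is the volume of a limit shape.  For a
  class of tails which includes the regularly varying, lognormal and
  heavy Weibull ones, we also find the limit law of the unconstrained
  maximum of Dembo, Gandolfi and Kesten: it exceeds the largest single
  weight in the box by an amount which converges in distribution.  The
  same results hold for self-avoiding paths.
\end{abstract}

\section{Introduction}

Suppose that a random walk has i.i.d.\ increments, distributed as $X$,
whose mean is finite and negative and whose integrated tail is
subexponential.  By Veraverbeke's Theorem \cite{Ver}, its supremum $M$
satisfies
\begin{equation}\label{ver}
  \PP(M>y)\sim\frac{1}{|\EE X|}\,\EE(X-y)_+\qquad\text{as $y\to\infty$}.
\end{equation}
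Subexponentiality is also necessary for \eqref{ver}; see \cite{Kor}.
Under a slightly stronger condition, the largest increase of the walk
over a subinterval of $[0,n]$ has the same extreme-value behaviour as
the largest of the first $n$ increments; see \cite{Asm}.

In this paper time is replaced by the lattice $\Z^d$, $d\ge2$, and
intervals by \emph{lattice animals}, that is, finite connected sets of
sites.  Given i.i.d.\ real weights $X_v$, put
$S(\xi)=\sum_{v\in\xi}X_v$ and
$$
N_n=\max_{\xi\ni0,\ |\xi|=n}S(\xi),\qquad
M=\sup_{\xi\ni0}S(\xi),\qquad
G_n=\max_{\xi\subseteq[-n,n]^d}S(\xi),
$$
where $\xi$ runs over animals.  The part of the drift is played by
$N=\lim N_n/n$.

For nonnegative weights the linear growth of $N_n$ was established in
\cite{CGGK,GK,M1}, and the exact integrability condition for it was
recently found in \cite{BSV}.  Dembo, Gandolfi and Kesten \cite{DGK}
allowed weights of both signs and introduced the unconstrained maximum
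$G_n$.  They showed that it is of order $n^d$ if $N>0$, and at most of
order $n$ if $N<0$.  They pointed out that its true behaviour for $N<0$
depends on the positive tail of the weights, and found the order,
$\log n$, when this tail has exponential moments.  Hammond \cite{Ham}
studied the phases $N>0$ and $N=0$.  Our subject is the case in which
$N<0$ and the tail is heavy.  For it we obtain the limit law of $G_n$,
and the counterpart of \eqref{ver} together with a converse.

We know of no earlier exact asymptotics for $M$ or $G_n$ in this case.
Upper large deviations for continuous greedy animals were studied in
\cite{V2} under an exponential moment condition.  For directed paths,
logarithmic asymptotics with Weibull-type weights were given in
\cite{Aug}, and tails so heavy that the growth is superlinear were
treated in \cite{HM}.

Our strategy comes from the work of Foss and Zachary \cite{FZ} on
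modulated random walks (their Lemmas~2 and~4; see also \cite{BF}).
They bound each increment by the sum of an i.i.d.\ heavy-tailed term
and a term bounded above, and share the negative drift between the two.
The resulting estimate has the wrong constant, but it shows that a big
jump must occur.  Once this is known, a law of large numbers for the
other increments supplies the right constant.  In \cite{FZ} the heavy
part is a random walk, to which \eqref{ver} applies, and the law of
large numbers is assumed or elementary.  Here both ingredients have to
be proved.  The first is replaced by a renewal inequality for tours
through the lattice (Lemma~\ref{l:ren}, the central step), and the
second by Theorem~\ref{t:lln}.

The results are stated in Section~\ref{sec:results}.
Section~\ref{sec:properties} lists the known facts which we use, and
Section~\ref{sec:proofs} contains the proofs.

\section{The main results}
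\label{sec:results}

Fix $d\ge2$.  We write $|v|$ for the $\ell^1$ norm of a vector and
$|\xi|$ for the cardinality of a set.  Throughout, $\A$ is either of the
following two classes of nonempty finite subsets of $\Z^d$: all lattice
animals, or the vertex sets of all self-avoiding nearest-neighbour
paths.  The variables $N_n$, $M$ and $G_n$ are defined as above, with
$\xi\in\A$.  For sites $u,v$ and a finite nonempty set $\Lambda$, define
also
$$
Z(u,v)=\sup\{S(\xi):\ \xi\in\A,\ u,v\in\xi\},\qquad
G(\Lambda)=\max\{S(\xi):\ \xi\in\A,\ \xi\subseteq\Lambda\}.
$$

Let $X$ denote a generic weight, $F$ its distribution function, and
$\Fb=1-F$.  We suppose that $\Fb(y)>0$ for all $y$.  The next two
conditions are in force in all our results.
\begin{itemize}
\item[(C1)] $\EE|X|<\infty$ and $\int_0^\infty\Fb(y)^{1/d}\,dy<\infty$.
\item[(C2)] $N\equiv\limsup_{n\to\infty}\EE N_n/n<0$.
\end{itemize}

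\begin{rem}
  The integral condition is that of Martin \cite{M1}.  It implies that
  $\EE X_+^d<\infty$, and is implied by the condition
  $\EE X_+^d(\log^+X_+)^{d+\varepsilon}<\infty$ of \cite{DGK}.  We do not
  treat the narrow range between it and the criterion of \cite{BSV},
  nor weights with mean $-\infty$.  Under (C1) the variables $N_n/n$ are
  uniformly integrable, by Lemma~\ref{l:trunc} below.  Hence $N$ agrees
  with the almost sure limit of \cite{DGK}, and (C2) describes the whole
  subcritical phase.
\end{rem}

We first identify the cost of reaching a distant site.

\begin{thm}\label{t:lln}
  The supremum $M$ is a.s.\ finite, and there is a norm $h$ on $\R^d$
  such that
  $$
  \frac{Z(0,v)+h(v)}{|v|}\to0\qquad\text{in probability, as $|v|\to\infty$}.
  $$
\end{thm}

Related laws of large numbers, for animals of prescribed length through
prescribed points and with nonnegative masses, may be found in
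\cite{V1}.  Now put
$$
\kappa={\rm vol}\{x\in\R^d:\ h(x)\le1\},\qquad
H(y)=\EE(X-y)_+^d=d\int_0^\infty r^{d-1}\Fb(y+r)\,dr,
$$
and let $F_d$ be the distribution on $\Rp$ with tail $H(y)/H(0)$.  Recall
that a distribution $Q$ with $\overline Q>0$ is \emph{long-tailed} if
$\overline Q(y+1)\sim\overline Q(y)$ as $y\to\infty$.  If $Q$ is
concentrated on $\Rp$, it is \emph{subexponential} if
$\overline{Q*Q}(y)\sim2\overline Q(y)$, and it is then long-tailed.  The
event
$$
B(y)=\{X_v>y+h(v)\text{ for some }v\in\Z^d\}
$$
says that some single weight pays both for the level $y$ and for its own
connection to the origin.

\begin{thm}\label{t:low}
  If $F_d$ is long-tailed, then $\PP(M>y,\,B(y))\sim\kappa H(y)$ as
  $y\to\infty$.  In particular
  $\liminf_{y\to\infty}\PP(M>y)/H(y)\ge\kappa$.
\end{thm}

\begin{thm}\label{t:main}
  Suppose that $F_d$ is long-tailed.  Then the following are equivalent:
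  \begin{itemize}\itemsep0pt
  \item[(i)] $F_d$ is subexponential;
  \item[(ii)] $\PP(M>y)\sim\kappa\,\EE(X-y)_+^d$ as $y\to\infty$;
  \item[(iii)] $\PP(B(y)\mid M>y)\to1$ as $y\to\infty$.
  \end{itemize}
\end{thm}

For the unconstrained maximum, errors must be small compared with $\Fb$,
and not merely with $H$.  We therefore use the following variant of the
condition ${\cal S}^*$ of \cite{Klu}: if $V$ has distribution $F_d$, then
\begin{equation}\label{star}
  \EE\,\Fb\bigl(y-\min(V,y/2)\bigr)\sim\Fb(y)\qquad\text{as $y\to\infty$}.
\end{equation}
Let $X_n^*$ be the largest weight in $[-n,n]^d$.

\begin{thm}\label{t:box}
  Suppose that \eqref{star} holds.
  \begin{itemize}\itemsep0pt
  \item[(i)] As $y\to\infty$, we have
    $\PP(G(\Lambda)>y)\sim1-F(y)^{|\Lambda|}$ uniformly over all finite
    nonempty $\Lambda\subset\Z^d$.  Further,
    \begin{equation}\label{evt}
      \sup_y\bigl|\PP(G_n\le y)-F(y)^{(2n+1)^d}\bigr|\to0
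      \qquad\text{as $n\to\infty$}.
    \end{equation}
  \item[(ii)] With probability tending to $1$, the weight $X_n^*$ occurs
    at just one site of the box, and this site belongs to every set
    attaining $G_n$.  Moreover, $G_n-X_n^*$ converges in distribution to
    $M-X_0$.
  \end{itemize}
\end{thm}

\begin{rem}\label{r:star}
  The condition \eqref{star} implies that $F$, and hence $F_d$, is
  long-tailed.  Indeed, for $y\ge2$ its left side exceeds $\Fb(y)$ by at
  least $\PP(V>1)(\Fb(y-1)-\Fb(y))$.  It also implies that $F_d$ is
  subexponential.  To see this, apply \eqref{star} at $y+r$ and integrate
  against $r^{d-1}dr$, to get
  $\EE\,\overline{F_d}(y-\min(V,y/2))\le(1+o(1))\overline{F_d}(y)$.  The
  tail of $F_d*F_d$ at $y$ is at most twice this expectation.
\end{rem}

\begin{example}
  Any distribution satisfying (C1) satisfies (C2) after a large enough
  shift to the left, and a shift does not change the asymptotics of a
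  long tail.  For long-tailed $F$, dominated convergence gives
  \eqref{star} as soon as $\EE D(V)<\infty$, where
  $$
  D(z)=\sup\{\Fb(y-w)/\Fb(y):\ 0\le w\le z,\ y\ge2w\}.
  $$
  The function $D$ is bounded for regularly varying tails, and grows at
  most polynomially for lognormal tails.  If $\Fb(y)\sim e^{-y^\gamma}$
  with $0<\gamma<1$, then $D(z)=O(\exp((2^\gamma-1)z^\gamma))$, while
  $\PP(V>z)=O(z^de^{-z^\gamma})$.  So Theorems~\ref{t:main} and
  \ref{t:box} apply in all three cases.  For instance, if
  $\Fb(y)\sim y^{-\alpha}$ with $\alpha>d$, then
  $$
  \PP(M>y)\sim\frac{\kappa\,d!\;y^{d-\alpha}}{(\alpha-1)\cdots(\alpha-d)},
  \qquad
  \PP\bigl(G_n\le(2n)^{d/\alpha}x\bigr)\to e^{-x^{-\alpha}},\quad x>0.
  $$
  In the Weibull case
  $\PP(M>y)\sim\kappa\,d!\,\gamma^{-d}y^{d(1-\gamma)}e^{-y^\gamma}$, and
  $G_n$ grows as $(d\log n)^{1/\gamma}$, with Gumbel fluctuations.
\end{example}

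Our last result needs no regularity of the tail.  For random walks it is
the criterion of Kiefer and Wolfowitz \cite{KW}.

\begin{thm}\label{t:mom}
  For any $p>0$, $\EE M_+^p<\infty$ if and only if $\EE X_+^{p+d}<\infty$.
\end{thm}

\section{Useful Properties}
\label{sec:properties}

The first two properties are quoted from Proposition~3.4 and Lemma~3.1 of
\cite{M2}.  The first was proved in \cite{M1}, and the second is a
consequence of an inequality of Talagrand.

\begin{property}\label{p:martin}
  There is a constant $c_d$ with the following property.  Let $Y_v$,
  $v\in\Z^d$, be i.i.d.\ and nonnegative, with
  $I=\int_0^\infty\PP(Y_0>y)^{1/d}dy<\infty$.  Let $N_n^Y$ be the maximal
  $Y$-weight of an animal of size $n$ containing the origin.  Then
  $\EE N_n^Y\le c_dIn$ for all $n$, and $\limsup N_n^Y/n\le c_dI$ a.s.
\end{property}

\begin{property}\label{p:conc}
  Let $Y_i$ be finitely many independent random variables with
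  $|Y_i|\le L$.  Let $Y^*$ be the maximum of $\sum_{i\in\xi}Y_i$ over a
  given collection of index sets $\xi$, each of size at most $m$.  Then,
  for $u>0$,
  $$
  \PP(|Y^*-\EE Y^*|\ge u)\le\exp\bigl(64-u^2/(64mL^2)\bigr).
  $$
\end{property}

Next comes a form of the inequality of van den Berg and Kesten
\cite{BK}.  We recall their splitting argument.

\begin{property}\label{p:bk}
  Let $Y=(Y_v)$ be a countable family of independent real random
  variables, and $Y'$ an independent copy of it.  Let $f_i$ and $g_j$ be
  countably many measurable nondecreasing functions with values in
  $[-\infty,\infty)$, which depend only on the coordinates in finite sets
  $I_i$ and $J_j$ respectively.  Then, for all $y$,
  \begin{multline*}
    \PP\bigl(f_i(Y)+g_j(Y)>y\text{ for some $i,j$ with }I_i\cap J_j=\emptyset\bigr)\\
    \le\PP\Bigl(\sup_if_i(Y)+\sup_jg_j(Y')>y\Bigr).
  \end{multline*}
\end{property}

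It is enough to consider finitely many functions.  Replace $Y_v$ by
$Y_v'$ in all the $g_j$, for one $v$ at a time.  Given the other
variables, such a step changes an event $\{Y_v\in A\}\cup\{Y_v\in A'\}$
into $\{Y_v\in A\}\cup\{Y'_v\in A'\}$, where $A$ and $A'$ are increasing
subsets of $\R$.  One of these two sets contains the other, so the
probability does not decrease.

\begin{property}\label{p:sum}
  Let $g$ be a norm on $\R^d$, let $R\in\R$, and let $O$ be either $\R^d$
  or $\Rp^d$.  The sum $\sum_{v\in\Z^d\cap O}\Fb(y+R+g(v))$ tends to $0$
  as $y\to\infty$, and is at least a positive constant times $H(y+R)$.
  If $F_d$ is long-tailed, then $\Fb(y)=o(H(y))$ and
  $$
  \sum_{v\in\Z^d\cap O}\Fb(y+R+g(v))\sim{\rm vol}\{x\in O:\ g(x)\le1\}\,H(y).
  $$
\end{property}

Indeed, the sum equals $\EE\,n(X-y-R)$, where $n(s)$ counts the lattice
points of $O$ with $g(v)<s$.  If $k$ denotes the above volume, then
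$n(s)\ge cs_+^d$ for some $c>0$, and
$|n(s)-ks_+^d|\le\varepsilon s_+^d+C_\varepsilon{\bf I}(s>0)$ for every
$\varepsilon>0$.  Finally, $\Fb(y)\le H(y-1)-H(y)$.

The remaining facts are standard; see Chapters 2 and 3 of \cite{FKZ}.

\begin{property}\label{p:light}
  Let $Q$ be long-tailed.  Let $V_1,V_2\ge0$ be independent, with
  $\PP(V_1>y)\le(C+o(1))\overline Q(y)$ and $\EE e^{cV_2}<\infty$ for some
  $c>0$.  Then $\PP(V_2>y)=o(\overline Q(y))$ and
  $\PP(V_1+V_2>y)\le(C+o(1))\overline Q(y)$.
\end{property}

\begin{property}\label{p:two}
  Let $Q$ be a long-tailed distribution on $\Rp$.  For measures
  $\nu_1,\nu_2$ put
  $$
  J_T(\nu_1,\nu_2)=\limsup_{y\to\infty}
  \frac{(\nu_1\times\nu_2)\{x_1>T,\ x_2>T,\ x_1+x_2>y\}}{\overline Q(y)}.
  $$
  Then $Q$ is subexponential if and only if $J_T(Q,Q)$ decreases to $0$
  as $T\to\infty$.  If $\nu_i(x,\infty)\le C\overline Q(x)$ for $i=1,2$ and
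  all $x\ge T$, then $J_T(\nu_1,\nu_2)\le C^2J_T(Q,Q)$.  The same holds
  with these two tail and $J_T$ inequalities reversed.
\end{property}

The first assertion follows from the identity
$\limsup\overline{Q*Q}(y)/\overline Q(y)=2Q(T)+J_T(Q,Q)$.  The others
follow on integrating over one variable at a time.  The last property is
a consequence of Kesten's bound for convolution tails.

\begin{property}\label{p:kesten}
  Let $Q$ be subexponential, let $0<\theta<1$, and let $\zeta_i\ge0$ be
  i.i.d.\ with $\PP(\zeta_1>y)=O(\overline Q(y))$.  Then
  $\sum_{k\ge1}\theta^k\PP(\zeta_1+\dots+\zeta_k>y)=O(\overline Q(y))$.
\end{property}

\section{Proofs}
\label{sec:proofs}

Put $a=|N|/2$.  For $L>0$ let $X_v^L=\max(-L,\min(X_v,L))$, and let
$S^L$, $N_n^L$ and $Z^L$ be defined from these weights.  Put
$$
\omega(L)=c_d\int_L^\infty\Fb(y)^{1/d}\,dy+\EE(-L-X)_+ ,
$$
so that $\omega(L)\to0$ as $L\to\infty$, by (C1).  We begin with a
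truncation lemma, the first part of which follows the proof of Lemma~3.6
of \cite{M2}.

\begin{lem}\label{l:trunc}
  (i) Let $\cal C$ be a nonempty collection of animals, each containing
  the origin and having at most $m$ sites.  Then
  $\EE|\max_{\cal C}S-\max_{\cal C}S^L|\le m\,\omega(L)$.

  (ii) If $\omega(L)<a$, then the random variable
  $\sup_{0\in\xi\in\A}(S^L(\xi)+a|\xi|)_+$ has a finite exponential moment.
\end{lem}

\begin{proof}
  By Property~\ref{p:martin}, replacing each $X_v$ by $\min(X_v,L)$ lowers
  the maximum by an amount whose mean is at most
  $mc_d\int_L^\infty\Fb(y)^{1/d}dy$.  Passing from these weights to the
  $X_v^L$ raises it by at most $\sum_{v\in\xi^*}(-L-X_v)_+$, where $\xi^*$
  is the first maximiser of $S^L$ in a fixed ordering of $\cal C$.  Given
  the other weights, ${\bf I}(v\in\xi^*)$ is nondecreasing in $X_v$, and so
  is negatively correlated with $(-L-X_v)_+$.  The mean of the last sum is
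  therefore at most $m\,\EE(-L-X)_+$.  This proves (i).

  If $\omega(L)<a$, then $\limsup\EE N_n^L/n<-a$ by (i).  By
  Property~\ref{p:conc}, $\PP(N_n^L>-an)$ decays exponentially in $n$.  The
  supremum in (ii) can exceed $y>0$ only if $N_n^L>-an$ for some
  $n>y/(L+a)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lln}]
  The function $Z$ is not superadditive, since two optimal sets may
  overlap.  We show that in extremal directions an optimal set is nearly
  confined to a slab, and we join sets lying in consecutive slabs.  This
  combines the bridges of \cite{HW} with a use of supporting functionals
  similar to that in \cite{Alex}.

  In Steps 1--3 the weights are $X_v^L$, where $\omega(L)<a$, and we omit
  the superscript $L$.  Note that $a<L$, since $N_n\ge-Ln$.

  \emph{Step 1: the upper bound.}  Let
  $M_a(u)=\sup_{u\in\xi\in\A}(S(\xi)+a|\xi|)_+$ and $z(v)=\EE Z(0,v)$.  By
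  Lemma~\ref{l:trunc} the supremum defining $Z(u,v)$ is a.s.\ attained, and
  \begin{equation}\label{zb}
    -L(|v|+1)\le z(v)\le\EE M_a(0)-a|v|.
  \end{equation}
  For any fixed $\delta>0$ and $C\ge1$ there is $c>0$ such that
  \begin{equation}\label{zc}
    \sup_{|w|\le Cn}\PP(|Z(0,w)-z(w)|>\delta n)=O(e^{-cn}).
  \end{equation}
  To see this, let $Z'$ be defined as $Z(0,w)$, but using only sets with at
  most $(L(Cn+1)+n)/a$ sites.  Then $Z'\ge-L(Cn+1)$, and so
  $0\le Z(0,w)-Z'\le(M_a(0)-n)_+$.  It remains to apply
  Property~\ref{p:conc} to $Z'$.

  Let $\cal K$ be the set of limit points of $v/|z(v)|$ as $|v|\to\infty$.
  It is symmetric and, by \eqref{zb}, it is a compact subset of
  $\{1/L\le|x|\le1/a\}$ which meets every ray from the origin.  Let $h$ be
  the norm whose unit ball is the convex hull of $\cal K$.  Then
  $h(x)\ge a|x|$ and $\limsup h(v)/|z(v)|\le1$, whence
  \begin{equation}\label{zu}
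    z(v)\le-h(v)+o(|v|).
  \end{equation}

  \emph{Step 2: bridges.}  Fix $\lambda\in\R^d\setminus\{0\}$ such that
  $\lambda\cdot x\le h(x)$ for all $x$, and call $\lambda\cdot u$ the
  \emph{level} of a site $u$.  Let $\rho=\max_i|\lambda_i|$, let $e$ be a
  neighbour of the origin of level $\rho$, and put $t=(2d+3)\rho$.

  If $\lambda\cdot w\ge t-\rho$, there is a self-avoiding path from $0$ to
  $w$, of at most $3|w|$ steps, all of whose intermediate sites have levels
  in $(0,\lambda\cdot w)$.  Namely, go straight to $(d+1)e$, follow a
  shortest lattice path to $w-(d+1)e$ which stays within distance $d$ of
  the segment joining these two points, go straight to $w$, and erase any
  loops.  We call such a path, or a translate of it, a \emph{connector}.

  For $\lambda\cdot v\ge t$, a \emph{bridge} to $v$ is a member of $\A$
  which contains $0$ and $v$ and whose other sites have levels in
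  $(0,\lambda\cdot v)$.  In the case of paths we require also that $0$ and
  $v$ be its endpoints.  Let $b(v)$ be the expected supremum of
  $S(\xi\setminus\{0\})$ over bridges $\xi$ to $v$.  Bridges may be joined
  end to end, and connectors are bridges.  Hence
  \begin{equation}\label{br}
    b(v+w)\ge b(v)+b(w),\qquad b(v)\ge-3L|v|,\qquad z(v)\ge b(v)-L .
  \end{equation}
  We claim that, along any sequence with $|v|\to\infty$,
  \begin{equation}\label{eff}
    z(v)=-\lambda\cdot v+o(|v|)\quad\text{implies}\quad
    b(v)\ge-\lambda\cdot v-o(|v|).
  \end{equation}

  Write $n=|v|$ and $C=(2L+1)/a$, and fix $0<\delta<\min(1,a/20)$.  Note
  that $\lambda\cdot v\to\infty$, by \eqref{zb}.  By Lemma~\ref{l:trunc},
  \eqref{zc} and \eqref{zu}, with probability tending to $1$ we have, for
  all $|u|,|u'|\le Cn$,
  \begin{equation}\label{good}
    Z(0,v)\ge-\lambda\cdot v-2\delta n,\qquad M_a(u)\le\delta n,\qquad
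    Z(u,u')\le-\lambda\cdot(u'-u)+2\delta n.
  \end{equation}
  Suppose that this is so, that $n$ is large, and that $\xi$ attains
  $Z(0,v)$.  Since $-L(n+1)\le S(\xi)\le\delta n-a|\xi|$, we have
  $|\xi|\le Cn$.

  Take a spanning tree of $\xi$ (in the case of paths, the path itself),
  and let $0=s_0,s_1,\dots,s_k=v$ be the route from $0$ to $v$ in this
  tree.  Deleting the edges of the route leaves components
  $T_0,\dots,T_k$, with $s_i\in T_i$.  Each set
  $\xi[i,j]=T_i\cup\dots\cup T_j$, $i\le j$, belongs to $\A$.  Replacing
  $T_i$ by $\{s_i\}$ in $\xi$ gives a member of $\A$ containing $0$ and $v$.
  Hence, by optimality, $S(T_i)\ge-L$, and so $|T_i|\le(\delta n+L)/a$ for
  every $i$.

  Let $i$ be the largest index for which $T_i$ contains a site $u$ of level
  at most $t$.  If $i\ge1$, then \eqref{good} gives
  \begin{align*}
    -\lambda\cdot v-2\delta n\le S(\xi)
    &\le S(\xi[0,i-1])+Z(u,v)\\
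    &\le\delta n-a\,|\xi[0,i-1]|-\lambda\cdot v+t+2\delta n .
  \end{align*}
  Thus in any case $|\xi[0,i]|\le7\delta n/a$.  In the same way
  $|\xi[j,k]|\le7\delta n/a$, where $j$ is the smallest index for which
  $T_j$ contains a site of level at least $\lambda\cdot v-t$.  Since
  $k\ge n$, it follows that $j\ge i+2$.

  All the levels in $\xi[i+1,j-1]$ lie in $(t,\lambda\cdot v-t)$.  Those of
  $s_i$ and $s_j$ therefore lie in $(t-\rho,\lambda\cdot v-t+\rho)$.  Let
  $\xi'$ be the union of $\xi[i+1,j-1]$, a connector from $0$ to $s_i$, and
  a connector from $s_j$ to $v$.  In the case of animals $\xi'$ is clearly a
  bridge.  In the case of paths, $0<i<j<k$, so that $T_i=\{s_i\}$ and
  $T_j=\{s_j\}$.  Then $\lambda\cdot s_i\le t$ and
  $\lambda\cdot s_j\ge\lambda\cdot v-t$, the three pieces occupy disjoint
  ranges of levels, and again $\xi'$ is a bridge.

  In passing from $\xi$ to $\xi'$ we removed at most $14\delta n/a$ sites
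  and added at most $42\delta n/a$.  When \eqref{good} fails we use a
  connector from $0$ to $v$ in place of $\xi'$.  Therefore
  $b(v)\ge-\lambda\cdot v-(2+56L/a)\delta n-o(n)$, which proves \eqref{eff}.

  \emph{Step 3: the lower bound.}  Consider any sequence with
  $|v_n|\to\infty$ and $v_n/h(v_n)\to x$.  Choose $\lambda$ as in Step 2
  with $\lambda\cdot x=1$.  Write $x$ as a finite convex combination
  $\sum\alpha_ix_i$, with $x_i\in\cal K$ and $\alpha_i>0$.  Necessarily
  $\lambda\cdot x_i=1$ for each $i$.  So any sequence of sites $u$ with
  $|u|\to\infty$ and $u/|z(u)|\to x_i$ satisfies the hypothesis of
  \eqref{eff}.  Given $\delta>0$, we may thus fix sites $u_i$, of level at
  least $t$, such that
  $$
  b(u_i)\ge-(1+\delta)\,\lambda\cdot u_i,\qquad
  |u_i/(\lambda\cdot u_i)-x_i|\le\delta.
  $$
  Put $r_n=\lambda\cdot v_n$, so that $r_n\sim h(v_n)$, and let
  $$
  w_n=v_n-\sum_i\left\lfloor\frac{\alpha_i(r_n-t)}{\lambda\cdot u_i}\right\rfloor u_i .
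  $$
  Then $\lambda\cdot w_n\ge t$ and $|w_n|\le(\delta+o(1))r_n$.  By \eqref{br},
  $z(v_n)\ge-(1+\delta+3L\delta+o(1))r_n$.  Since $\delta$ is arbitrary,
  compactness and \eqref{zu} give $z(v)=-h(v)+o(|v|)$.  In view of
  \eqref{zc}, the theorem holds for the weights $X_v^L$, with a norm which
  we now call $h_L$.

  \emph{Step 4: removal of the truncation.}  We have
  $X_v\le X_v^L+(X_v-L)_+$.  Taking $L$ large, we see from
  Lemma~\ref{l:trunc}(ii) and Property~\ref{p:martin} that
  $\sup_{0\in\xi\in\A}(S(\xi)+a|\xi|/3)<\infty$ a.s.  In particular
  $M<\infty$.  A fixed shortest path from $0$ to $v$ has weight at least
  $-(\EE|X|+1)|v|$ with probability tending to $1$.  Put
  $C=3(\EE|X|+2)/a$.  Then, with probability tending to $1$, only sets with
  at most $C|v|$ sites matter in the definition of $Z(0,v)$.  The same is
  true of $Z^L(0,v)$, with the same $C$, whenever $\omega(L)<a$.  By
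  Lemma~\ref{l:trunc}(i), for any $\varepsilon>0$,
  $$
  \limsup_{|v|\to\infty}\PP\bigl(|Z(0,v)-Z^L(0,v)|>\varepsilon|v|\bigr)
  \le C\omega(L)/\varepsilon .
  $$
  Hence the norms $h_L$ are uniformly Cauchy on the unit sphere as
  $L\to\infty$.  Their limit $h$ satisfies $h(x)\ge a|x|$, so it is a norm,
  and the last display shows that it has the required property.
\end{proof}

From now on $h$ is the norm of Theorem~\ref{t:lln}.  The random variable
$$
Z^\circ(v)=Z(0,v)-X_v=\sup\{S(\xi\setminus\{v\}):\ \xi\in\A,\ 0,v\in\xi\}
$$
is a.s.\ finite, and is a function of the weights at sites other than $v$.
By Theorem~\ref{t:lln}, for each $\varepsilon\in(0,1)$ there is $R>0$ such
that
\begin{equation}\label{typ}
  \PP(M>R)\le\varepsilon,\qquad
  \PP\bigl(|Z^\circ(v)+h(v)|>R+\varepsilon h(v)\bigr)\le\varepsilon
  \quad\text{for all $v$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:low}]
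  With $\varepsilon$ and $R$ as in \eqref{typ}, each of the events
  $$
  \{Z^\circ(v)\ge-R-(1+\varepsilon)h(v)\}\cap\{X_v>y+R+(1+\varepsilon)h(v)\}
  $$
  implies both $\{M>y\}$ and $B(y)$.  Let
  $\sigma(y)=\sum_v\Fb(y+R+(1+\varepsilon)h(v))$.  Independence and
  Bonferroni's inequality give
  \begin{equation}\label{bonf}
    \PP(M>y,\,B(y))\ge(1-\varepsilon)\sigma(y)-\sigma(y)^2 .
  \end{equation}
  By Property~\ref{p:sum}, $\sigma(y)\sim(1+\varepsilon)^{-d}\kappa H(y)$,
  while $\PP(B(y))\le\sum_v\Fb(y+h(v))\sim\kappa H(y)$.  Since
  $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

The upper bounds rest on a splitting of the weights, modelled on that of
\cite{FZ}.  Let $p_0=\PP(X\ge0)$ and $\beta=a/2$.  For $K>0$, let $\eta$
and $\psi\ge0$ be independent, with $\eta$ distributed as $X^K$ and with
$$
\PP(\psi>x)=\Fb(\max(x,K))/p_0,\qquad x\ge0 .
$$
By (C1) we can, and do, fix $K$ so large that
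\begin{equation}\label{K}
  \omega(K)<a,\qquad c_d\int_0^\infty\PP(\psi>x)^{1/d}\,dx<\beta/40 .
\end{equation}
For $x<K$ we have $\PP(\eta+\psi>x)\ge\PP(\eta>x)\ge\Fb(x)$.  For $x\ge K$
we have $\PP(\eta+\psi>x)\ge p_0\PP(\psi>x)=\Fb(x)$.  So we may take
i.i.d.\ triples $(X_v,\eta_v,\psi_v)$ such that $X_v\le\eta_v+\psi_v$ and
the fields $(\eta_v)$ and $(\psi_v)$ are independent.

A \emph{tour} is a finite, possibly empty, sequence $s=(v_1,\dots,v_k)$ of
distinct sites.  Its length from a site $o$ is
$\ell_o(s)=|v_1-o|+\sum_{i<k}|v_{i+1}-v_i|$, or $0$ if it is empty.  We
write $\ell=\ell_0$.  For $x\in[0,\infty]$ put
$\psi^x(s)=\sum_i\min(\psi_{v_i},x)$, and define
$$
M^\psi(x)=\sup_s\bigl(\psi^x(s)-\beta\ell(s)\bigr),\qquad
M^\eta=\sup_{0\in\xi\in\A}\Bigl(\sum_{v\in\xi}(\eta_v+a)\Bigr)_+ .
$$
When $x=\infty$ we write simply $\psi(s)$ and $M^\psi$.  The variable
$M^\eta$ is independent of the field $(\psi_v)$, and has a finite
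exponential moment by Lemma~\ref{l:trunc}.  Depth-first search of a
spanning tree lists any animal $\xi\ni0$ as a tour with
$\ell(s)\le2|\xi|$.  Also $\min(X_v,x)\le\eta_v+\min(\psi_v,x+K)$.
Therefore, for $x\in[0,\infty]$,
\begin{equation}\label{split}
  M\le M^\eta+M^\psi,\qquad
  M^\circ(x)\equiv\sup_{0\in\xi\in\A}\ \sum_{v\in\xi\setminus\{0\}}\min(X_v,x)
  \le K+M^\eta+M^\psi(x+K).
\end{equation}

To estimate $M^\psi$ we stop a tour when it first crosses a linear
barrier, as Zachary \cite{Zac} does for a random walk.  On the lattice
there may be many tours which cross, and many sites from which to start
again.  We group these sites into boundedly many cells at each dyadic
scale, and use part of the drift to pay for the resulting error in
position.

\begin{lem}\label{l:ren}
  For each $\theta\in(0,1)$ there exist $R>0$, $C<\infty$ and a random
  variable $\zeta\ge0$, independent of all the weights, with
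  \begin{equation}\label{zeta}
    \PP(\zeta>z)\le CH(z-R-1)\qquad\text{for $z\ge K+R+1$},
  \end{equation}
  and such that, for all $x,u\in[0,\infty]$ and $y\ge R$,
  \begin{multline}\label{ren}
    \PP\bigl(M^\psi(x)>y,\ \min(\psi_v,x)\le u+\beta|v|/2\text{ for all }v\bigr)\\
    \le\theta\,\PP\bigl(\min(\zeta,R+u)+M^\psi(x)>y\bigr).
  \end{multline}
  Consequently, if $\zeta_1,\zeta_2,\dots$ are independent copies of
  $\zeta$, then for all $x\in[0,\infty]$ and all real $y$,
  \begin{equation}\label{geo}
    \PP(M^\psi(x)>y)\le\sum_{k\ge0}\theta^k\,
    \PP\Bigl(R+\sum_{i=1}^k\min(\zeta_i,R+x)>y\Bigr).
  \end{equation}
\end{lem}

\begin{proof}
  Let $\Psi(r)=\max\{\psi(s):\ \ell(s)\le r\}$.  A tour with $\ell(s)\le r$
  lies in an animal which contains the origin and has at most $r+1$ sites.
  So $\limsup\Psi(r)/r<\beta/40$ a.s., by \eqref{K} and
  Property~\ref{p:martin}.  It follows that
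  \begin{equation}\label{bc}
    \sum_{k\ge0}\PP\bigl(\Psi(2^{k+1})>\beta2^k/4\bigr)<\infty .
  \end{equation}
  For, translate the $k$th of these events by $2^{k+3}$ along the first
  axis.  The translated events depend on disjoint sets of sites.  If the
  series diverged, infinitely many of them would a.s.\ occur, giving
  $\Psi(10\cdot2^k)>\beta2^k/4$ infinitely often, a contradiction.

  For each $k\ge0$, partition $\{v\in\Z^d:\ |v|\le2^{k+1}\}$ into at most
  $J$ cells of diameter at most $(2^k-1)/4$, where $J$ depends only on $d$.
  Choose a site $o(\Gamma)$ in each cell $\Gamma$.  A nonempty tour $s$ has
  \emph{type} $(k,\Gamma)$ if $2^k\le\ell(s)+1<2^{k+1}$ and its last site
  lies in the cell $\Gamma$ of the $k$th partition.  A tour is \emph{high}
  if $\psi(s)>R+\beta\ell(s)/4$.  By \eqref{bc} and dominated convergence,
  we can choose $R$ so that
  \begin{equation}\label{mass}
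    J\sum_{k\ge0}\PP\bigl(\Psi(2^{k+1})>R+\beta(2^k-1)/4\bigr)\le\theta .
  \end{equation}
  For a tour $s$ with last site $v$, put
  $$
  f_s=\begin{cases}
    (R+\psi_v-\beta\ell(s)/2)_+&\text{if $s$ is high},\\
    -\infty&\text{otherwise}.
  \end{cases}
  $$
  This is a nondecreasing function of the $\psi$-weights at the sites of
  $s$.  Let $A_{k,\Gamma}$ be the maximum of $f_s$ over tours of type
  $(k,\Gamma)$, and let $\mu$ be the restriction to $\Rp$ of the measure
  $\sum_{k,\Gamma}\PP(A_{k,\Gamma}\in\cdot)$.  By \eqref{mass}, the total
  mass of $\mu$ is at most $\theta$.  Let $\zeta$ have distribution
  $\mu/\theta$, completed by an atom at $0$.  For $z\ge0$,
  $$
  \mu(z,\infty)\le\sum_{k\ge0}2^{(k+3)d}\,
  \PP\bigl(\psi-z+R>\beta(2^k-1)/2\bigr)
  \le C'\,\EE(\psi-z+R+1)_+^d ,
  $$
  on summing the geometric series under the expectation.  Since
  $\EE(\psi-w)_+^d=H(w)/p_0$ for $w\ge K$, this gives \eqref{zeta}.

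  Now suppose that the event on the left of \eqref{ren} occurs, and take a
  tour $s$ with $\psi^x(s)-\beta\ell(s)>y$.  As $y\ge R$, this tour is high.
  Let $s'$ be its shortest high initial segment, and $s''$ the remainder.
  The empty tour is not high, so $s'$ has a last site $v$ and a type
  $(k,\Gamma)$.  By the minimality of $s'$, and by the bound on the
  diameter of $\Gamma$,
  $$
  \psi^x(s')\le R+\beta\ell(s')/4+\min(\psi_v,x),\qquad
  \ell_v(s'')\ge\ell_{o(\Gamma)}(s'')-\ell(s')/4 .
  $$
  Since $\ell(s)=\ell(s')+\ell_v(s'')$ and $\ell(s')\ge|v|$, we obtain
  \begin{align*}
    y&<R+\min(\psi_v,x)-\beta\ell(s')/2+\psi^x(s'')-\beta\ell_{o(\Gamma)}(s'')\\
    &\le\min(f_{s'},R+u)+\bigl[\psi^x(s'')-\beta\ell_{o(\Gamma)}(s'')\bigr].
  \end{align*}
  The two terms in the last line are nondecreasing functions of the
  $\psi$-weights on disjoint sets of sites.  The supremum of the second
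  over all tours $s''$ is distributed as $M^\psi(x)$.  Apply
  Property~\ref{p:bk} to each type, and sum over types.  This bounds the
  left side of \eqref{ren} by
  $$
  \int_{\Rp}\PP\bigl(\min(z,R+u)+M^\psi(x)>y\bigr)\,\mu(dz),
  $$
  which is at most the right side.

  When $u=x$ the restriction on the $\psi_v$ in \eqref{ren} is vacuous.
  Thus the function $\Phi(y)=\PP(M^\psi(x)>y)$ satisfies
  $$
  \Phi(y)\le{\bf I}(y<R)+\theta\,\EE\,\Phi\bigl(y-\min(\zeta,R+x)\bigr)
  \qquad\text{for all $y$}.
  $$
  Iteration gives \eqref{geo}.
\end{proof}

\begin{lem}\label{l:jump}
  If $F_d$ is subexponential then, as $y\to\infty$,
  $$
  \PP\bigl(M^\eta+M^\psi>y,\ \psi_v\le y+\beta|v|/2\text{ for all }v\bigr)=o(H(y)).
  $$
\end{lem}

\begin{proof}
  Write $W=M^\eta+M^\psi$, and let $E(u)$ be the event that
  $\psi_v\le u+\beta|v|/2$ for all $v$.  By \eqref{zeta} and \eqref{geo} with
  $\theta=1/2$, and by Properties~\ref{p:kesten} and \ref{p:light},
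  $$
  C_0\equiv\limsup_{y\to\infty}\PP(W>y)/H(y)<\infty .
  $$
  Now take any $\theta\in(0,1)$, with $R$ and $\zeta$ as in
  Lemma~\ref{l:ren}, and fix $T>0$.  The probability of
  $E(y)\setminus E(y-T-R)$ is at most
  $$
  \sum_v\PP\bigl(y-T-R<\psi_v-\beta|v|/2\le y\bigr),
  $$
  which is $o(H(y))$ by Property~\ref{p:sum}.  Also
  $\PP(M^\eta>y-R)=o(H(y))$.  Condition on $M^\eta$, and apply \eqref{ren} at
  the level $y-M^\eta$, with $x=\infty$ and $u=y-T-R$.  This yields
  \begin{align*}
    \PP(W>y,\,E(y))
    &\le\theta\,\PP\bigl(\min(\zeta,y-T)+W>y\bigr)+o(H(y))\\
    &\le\theta\,\PP(W>y-T)+\PP(\zeta>T,\,W>T,\,\zeta+W>y)+o(H(y)).
  \end{align*}
  Both $\zeta$ and $W$ have tails which are $O(H)$.  Divide by $H(y)$, and
  let first $y$ and then $T$ tend to infinity.  By Property~\ref{p:two},
  $\limsup\PP(W>y,\,E(y))/H(y)\le\theta C_0$.  The constant $C_0$ does not
  depend on $\theta$, so the lemma follows.
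\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The equivalence of (ii) and (iii) is immediate from Theorem~\ref{t:low}.

  Suppose that (i) holds.  We argue as in Lemma~2 of \cite{FZ}.  Take
  $\varepsilon$ and $R$ as in \eqref{typ}.  Let $D_v$ be the event that
  $Z^\circ(v)\le R-(1-\varepsilon)h(v)$, and that $S(\xi)\le R$ for every
  $\xi\in\A$ which contains $0$ but not $v$.  Then $D_v$ is independent of
  $\psi_v$, and $\PP(D_v)\ge1-2\varepsilon$.  If $D_v$ occurs and
  $M>y\ge R$, then necessarily $X_v>y-R+(1-\varepsilon)h(v)$.  Hence, by
  \eqref{split} and Lemma~\ref{l:jump},
  \begin{align*}
    \PP(M>y)&\le\sum_v\PP(M>y,\ \psi_v>y+\beta|v|/2)+o(H(y))\\
    &\le\sum_v\Fb(y-R+(1-\varepsilon)h(v))
    +2\varepsilon\sum_v\PP(\psi>y+\beta|v|/2)+o(H(y)).
  \end{align*}
  By Property~\ref{p:sum}, this is
  $\bigl((1-\varepsilon)^{-d}\kappa+C\varepsilon+o(1)\bigr)H(y)$, where $C$
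  does not depend on $\varepsilon$.  Together with Theorem~\ref{t:low}, this
  proves (ii).

  Suppose now that (i) fails.  We show that pairs of large weights then make
  a further contribution of order $H(y)$.  Let $c=2\EE|X|$ and
  $\Pi=\Z_+^d\setminus\{0\}$, and define the measure
  $\nu=\sum_{v\in\Pi}\PP(X-c|v|\in\cdot)$.  By Property~\ref{p:sum},
  $\nu(x,\infty)\sim\kappa'H(x)$ for some $\kappa'>0$.  Fix a large $T$.  For
  $v,w\in\Pi$, choose a shortest lattice path from $0$ to $v+w$ which passes
  through $v$.  Let $E_{v,w}$ be the event that
  \begin{itemize}\itemsep0pt
  \item[(a)] $X_v-c|v|$ and $X_{v+w}-c|w|$ both exceed $T$, and their sum
    exceeds $y$;
  \item[(b)] the other sites of the chosen path have total weight at least
    $-c|v+w|$;
  \item[(c)] $X_{v'}\le T+c|v'|$ for all $v'\in\Pi\setminus\{v,v+w\}$, and
    $X_{v+w'}\le T+c|w'|$ for all $w'\in\Pi\setminus\{w\}$.
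  \end{itemize}
  On this event $M>y$.  The conditions (b) and (c) involve neither $X_v$ nor
  $X_{v+w}$.  By Markov's inequality, they hold together with probability at
  least $1/2-2\nu(T,\infty)\ge1/4$.

  The events $E_{v,w}$ are disjoint.  For suppose that $E_{v,w}$ and
  $E_{v',w'}$ both occur.  If $v\ne v'$, then (c) forces $v'=v+w$ and
  $v=v'+w'$, which is impossible.  So $v=v'$, and then (c) forces $w=w'$.
  Their union $E$ thus satisfies
  $$
  \PP(E)\ge\tfrac14(\nu\times\nu)\{x_1>T,\ x_2>T,\ x_1+x_2>y\}.
  $$
  By Property~\ref{p:two}, there is $c_0>0$ such that
  $\limsup_y\PP(E)/H(y)\ge c_0$ for all large $T$.

  Next, suppose that $E_{v,w}$ occurs and that $X_u>y+h(u)$.  If $u\ne v$,
  there is a site $v\in\Pi\setminus\{u\}$ with $X_v>T+c|v|$.  If $u=v$, there
  is $w\in\Pi$ with $X_{u+w}>T+c|w|$.  For fixed $u$, each of these two
  conclusions is an event independent of $X_u$, of probability at most
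  $\nu(T,\infty)$.  Therefore
  $$
  \PP(E\cap B(y))\le2\nu(T,\infty)\sum_u\Fb(y+h(u))
  \sim2\kappa\,\nu(T,\infty)H(y).
  $$
  Taking $T$ large, we find that
  $\limsup\PP(\{M>y\}\setminus B(y))/H(y)>0$.  By Theorem~\ref{t:low},
  $\limsup\PP(M>y)/H(y)>\kappa$, so that (ii) fails.
\end{proof}

For Theorem~\ref{t:box} we view each set from its heaviest site.  Define
$M^\circ(x)$ for all real $x$ by the formula in \eqref{split}; it is
nonnegative, vanishes for $x\le0$, and does not depend on $X_0$.  Let
$M_v^\circ(x)$ be its translate to the site $v$.  If $v$ is a site of
largest weight in $\xi\in\A$, then
\begin{equation}\label{top}
  S(\xi)\le X_v+M_v^\circ(X_v).
\end{equation}

\begin{lem}\label{l:top}
  If \eqref{star} holds, then
  $\PP\bigl(X_0\le y<X_0+M^\circ(X_0)\bigr)=o(\Fb(y))$ as $y\to\infty$.
\end{lem}

\begin{proof}
  Take $\theta\in(0,1)$, with $R$ and $\zeta$ as in Lemma~\ref{l:ren}.  By
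  Remark~\ref{r:star} and \eqref{zeta}, there is $C$ such that
  $\PP(\zeta>z)\le C\,\PP(V>z)$ for all $z\ge0$.  The function
  $z\mapsto\Fb(y-\min(z,y/2))-\Fb(y)$ is nondecreasing and vanishes at $0$.
  Its mean at $\zeta$ is therefore at most $C$ times its mean at $V$, and
  \eqref{star} gives
  \begin{equation}\label{starz}
    \EE\,\Fb\bigl(y-\min(\zeta,y/2)\bigr)\sim\Fb(y).
  \end{equation}
  Let $X$, $M^\eta$, $\zeta_1,\zeta_2,\dots$ be independent, and put
  $$
  V_0=X_++K+R+M^\eta,\qquad V_k=V_{k-1}+\min(\zeta_k,V_{k-1}),\quad k\ge1 .
  $$
  Apply \eqref{split} and \eqref{geo} for each fixed $x\ge0$, and integrate
  with respect to $F(dx)$.  This gives, for $y>0$,
  \begin{equation}\label{vk}
    \PP(X_0+M^\circ(X_0)>y)\le\sum_{k\ge0}\theta^kq_k(y),
    \qquad\text{where }q_k(y)=\PP(V_k>y).
  \end{equation}
  By Property~\ref{p:light}, $q_0(y)\le(1+o(1))\Fb(y)$.  Further,
  $$
  q_k(y)=\EE\,q_{k-1}\bigl(y-\min(\zeta,y/2)\bigr).
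  $$
  By \eqref{starz} and induction, $q_k(y)\le(1+o(1))\Fb(y)$ for every $k$.

  Choose $\varepsilon>0$ with $\theta(1+\varepsilon)<1$.  Choose $y_0>0$ so
  that the left side of \eqref{starz} is at most $(1+\varepsilon)\Fb(y)$ for
  $y\ge y_0$.  Then the numbers $m_k=\sup_{y\ge0}q_k(y)/\Fb(y)$ satisfy
  $$
  m_k\le\max\bigl((1+\varepsilon)m_{k-1},\,1/\Fb(y_0)\bigr),
  $$
  so that $m_k=O((1+\varepsilon)^k)$.  Dominated convergence in \eqref{vk}
  now shows that
  $$
  \limsup_{y\to\infty}\frac{\PP(X_0+M^\circ(X_0)>y)}{\Fb(y)}\le\frac1{1-\theta}.
  $$
  Since $\theta$ is arbitrary, the upper limit is at most $1$.  The event in
  the numerator contains $\{X_0>y\}$, and the lemma follows by subtraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
  Write the probability in Lemma~\ref{l:top} as $\varepsilon(y)\Fb(y)$, and
  put $r=|\Lambda|\Fb(y)$.  The difference
  $\PP(G(\Lambda)>y)-(1-F(y)^{|\Lambda|})$ is the probability that
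  $G(\Lambda)>y$ while no weight in $\Lambda$ exceeds $y$.  By \eqref{top}, it
  is at most $\min(\varepsilon(y)r,e^{-r})$.  On the other hand
  $1-F(y)^{|\Lambda|}\ge1-e^{-r}$.  Since
  $$
  \sup_{r>0}\frac{\min(\varepsilon r,e^{-r})}{1-e^{-r}}\to0
  \qquad\text{as $\varepsilon\to0$},
  $$
  we obtain the first statement of (i).  It makes the difference in
  \eqref{evt} uniformly small for $y\ge y_0$, if $y_0$ is large.  For $y<y_0$
  both terms there are at most $F(y_0)^{(2n+1)^d}$, which tends to $0$.  This
  proves (i).

  Let $\Lambda_n=[-n,n]^d\cap\Z^d$, and fix $\delta\in(0,1)$.  For
  $1\le j\le\lceil\delta^{-2}\rceil$, put
  $$
  y_j=\inf\{y:\ |\Lambda_n|\Fb(y)\le j\delta\}.
  $$
  As $n\to\infty$, we have $y_j\to\infty$ and, since $F$ is long-tailed,
  $|\Lambda_n|\Fb(y_j)\to j\delta$.  So the numbers of weights in $\Lambda_n$
  which exceed the $y_j$ converge jointly in distribution to the values at
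  the times $j\delta$ of a Poisson process of rate $1$.  With probability at
  least $1-\delta-e^{-1/\delta}-o(1)$, there is therefore a $j$ such that
  exactly one weight in $\Lambda_n$ exceeds $y_j$.

  By Lemma~\ref{l:top}, with probability tending to $1$ there is no $j$ and no
  $v\in\Lambda_n$ such that $X_v\le y_j<X_v+M_v^\circ(X_v)$.  When both these
  events occur, any set attaining $G_n$ has weight at least $X_n^*>y_j$.  By
  \eqref{top}, it must contain the unique site whose weight exceeds $y_j$.
  Since $\delta$ is arbitrary, the first statement of (ii) follows.

  Finally, represent the weights as $X_v=F^{-1}(U_v)$, with the $U_v$
  independent and uniform on $(0,1)$.  Let $v^*$ maximise $U_v$ over
  $\Lambda_n$.  With probability tending to $1$, $G_n-X_n^*$ is equal to
  $$
  Y_n=\max\{S(\xi\setminus\{v^*\}):\ \xi\in\A,\ v^*\in\xi\subseteq\Lambda_n\}.
  $$
  Given $v^*$ and $U_{v^*}$, the other $U_v$, $v\in\Lambda_n$, are independent
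  and uniform on $(0,U_{v^*})$.  Hence $\PP(Y_n>y)\le\PP(M-X_0>y)$.
  Conversely, $v^*$ is uniform on $\Lambda_n$ and $U_{v^*}\to1$ in
  probability.  For fixed $m$, the ball of radius $m$ about $v^*$ thus lies in
  $\Lambda_n$ with probability tending to $1$, and the joint law of the
  weights $X_{v^*+u}$, $0<|u|\le m$, converges in total variation to the
  original product law.  So
  $$
  \liminf_{n\to\infty}\PP(Y_n>y)\ge
  \PP\Bigl(\max_{0\in\xi\in\A,\ |\xi|\le m}S(\xi\setminus\{0\})>y\Bigr).
  $$
  Letting $m\to\infty$, we conclude that $\PP(Y_n>y)\to\PP(M-X_0>y)$ for every
  $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mom}]
  By Fubini's Theorem, $\int_0^\infty y^{p-1}H(y)\,dy$ is a positive constant
  times $\EE X_+^{p+d}$.  If it is finite, then $\EE\zeta^p<\infty$ by
  \eqref{zeta}.  Then \eqref{geo} gives
  $$
  \EE(M^\psi)^p\le\sum_{k\ge0}\theta^k\,\EE(R+\zeta_1+\dots+\zeta_k)^p<\infty,
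  $$
  and so $\EE M_+^p<\infty$ by \eqref{split}.

  For the converse, note that \eqref{bonf} was obtained without any
  regularity assumption on the tail.  With $\varepsilon=1/2$, it combines with
  the first part of Property~\ref{p:sum} to give $\PP(M>y)\ge cH(y+R)$, for
  some $c,R>0$ and all large $y$.  Thus $\EE M_+^p<\infty$ implies that
  $\int_0^\infty y^{p-1}H(y)\,dy<\infty$.
\end{proof}

\end{document}
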